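# The sequential price of anarchy on two machines: a short proof of the linear lower bound, and the true growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Giessler, Mamageishvili, Mihalák and Penna proved that, with arbitrary tie-breaking, the sequential price of anarchy on two unrelated machines grows at least linearly with the number of jobs. We give a three-step proof that uses only processing times 0 and 1 and improves the slope from 1/3 to 1/2. We then show that the linear upper bound stated in the same paper is false in this model. The growth is exponential.

## 1. Introduction

A job $[a,b]$ takes time $a\ge 0$ on machine 1 and time $b\ge 0$ on machine 2. The jobs choose machines one after another, in a fixed order and with full information. Each job pays the final load of its machine.

An *equilibrium* is a pure subgame-perfect equilibrium. The choice of an indifferent job may depend on the history; this is the *arbitrary tie-breaking* of [2]. The *sequential price of anarchy* $\mathrm{SPoA}(n)$ is the supremum, over instances with $n$ jobs, of the makespan of the worst equilibrium divided by the optimal makespan. It is nondecreasing in $n$, because appending a job $[0,0]$ changes no load.

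### Previous results

Paes Leme, Syrgkanis and Tardos [5] introduced the notion. For an unbounded number of machines, Bilò, Flammini, Monaco and Moscardelli [1] proved a lower bound $2^{\Omega(\sqrt n)}$ and an upper bound $2^n$. For two machines, Hassin and Yovel [4] proved a lower bound of 3 and conjectured that it is tight.

The main theorem of Chen et al. [2] refutes this conjecture: **on two machines, with arbitrary tie-breaking, $\mathrm{SPoA}(n)=\Omega(n)$.** Their instances give $\mathrm{SPoA}(3k-1)\ge k+2$ for $k\ge2$. Their proof, the only one I know of, starts from a five-job instance found by linear programming. Its inductive step has three parts, the last of which needs a case distinction and a further backward induction.

The arXiv version of [2] also states that $\mathrm{SPoA}(n)\le 2(n-1)$, and this is used in [3].

### What is new

**Theorem 1.** *On two machines, $\mathrm{SPoA}(n)\ge\lfloor n/2\rfloor$, even if all processing times are 0 or 1.*

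The complete proof is Section 2. It uses three job types and one induction, and needs no computed base case. The bound is at least the explicit bound of [2] for every $k\ge5$. The appendix recovers the remaining values $k=2,3,4$.

The linear upper bound cannot be reproved, because it is false.

**Theorem 2.** *On two machines, $\mathrm{SPoA}(22L-17)\ge 2^L$ for every integer $L\ge1$. Consequently $\mathrm{SPoA}(n)=2^{\Theta(n)}$.*

For example, $\mathrm{SPoA}(181)\ge512>2\cdot180$. Theorem 2 also improves the many-machine lower bound of [1]. It is proved in Section 3 and is not needed for Theorem 1.

The idea of prepending jobs that are free on one machine, and steering them by ties, comes from [2]. Like the lower bound there, both theorems use ties. I make no claim about instances without ties.

## 2. The short proof

An instance is written as a list of jobs in order of play, with powers denoting repetition. A *state* is a pair of loads. We write
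$$G:(x,y)\to(u,v)$$
if the list $G$, started in state $(x,y)$, has an equilibrium with final loads $(u,v)$.

We use the standard test for equilibrium play. Call a job *content* in a play if, after it deviates, the remaining jobs have some equilibrium in which the deviator pays at least as much as in the play. A play in which all jobs are content is an equilibrium play: the subgames following the different deviations are disjoint, so their equilibria can be chosen independently. In particular, a job is content if, immediately after its deviation, the other machine already carries at least what the job pays in the play.

**Proof of Theorem 1.** Let
$$A=[0,1],\qquad B=[1,0],\qquad K=[1,1],$$
and let $x\le y$ be integers.

**Step 1.** *If $r\ge y-x$, then $B^rK:(x,y)\to(y,y+1)$.*

Put the first $y-x$ copies of $B$ on machine 1 and all other jobs on machine 2. A job on machine 1 pays $y$, and machine 2 already has load $y$. A job on machine 2 pays $y+1$, and its deviation would bring machine 1 to $y+1$. So all jobs are content.

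**Step 2.** *If $r>y-x$, then also $B^rK:(x,y)\to(y+1,y)$.*

Use the same play, but put $K$, which is indifferent, on machine 1. The jobs on machine 2 now pay less, so they remain content. A copy of $B$ on machine 1 pays $y+1$. If it deviates, enough copies remain to apply Step 1, and it pays $y+1$ on machine 2.

**Step 3.** *If $r>y-x+m$, then $A^mB^rK:(x,y)\to(y+m+1,\,y+m)$.*

Induct on $m$; the case $m=0$ is Step 2. Put the first $A$ on machine 2. The induction hypothesis at $(x,y+1)$ gives the claimed loads, and this job pays $y+m$. If it deviates, the induction hypothesis at $(x,y)$ makes it pay $y+m$ on machine 1. So it is content.

By Step 3, the instance $A^{k-1}B^kK$, which has $2k$ jobs, has an equilibrium from $(0,0)$ with makespan $k$. Its optimal makespan is 1, since every job except $K$ is free on one machine. ∎

## 3. The growth is exponential

Let $A_s=[0,s]$ and $B_s=[s,0]$ for positive integers $s$. Such a job *stays* if it takes the machine on which it is free, and *jumps* otherwise. All states in this section have integer loads, and $\mathbb N=\{0,1,2,\dots\}$.

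Let $T_i^G(x,y)$ be the largest final load of machine $i$ in an equilibrium of $G$ started at $(x,y)$. This is the strongest threat against an earlier job on machine $i$. Clearly $T_1^G(x,y)\ge x$ and $T_2^G(x,y)\ge y$. Adding a constant to both initial loads adds that constant to $T_i^G$.

Threats survive when jobs are prepended.

**Lemma 3.** *Let $U$ be a set of states that is closed under both moves of a job $J$. If $T_i^G\ge c$ on $U$, then $T_i^{JG}\ge c$ on $U$.*

*Proof.* Let $s\in U$, and let $s_1,s_2\in U$ be the states after $J$ takes machine 1 or machine 2. If $T_1^G(s_1)\le T_2^G(s_2)$, then $J$ is content on machine 1 whichever equilibrium follows. So every equilibrium outcome of $G$ from $s_1$ is an equilibrium outcome of $JG$ from $s$. Otherwise the same holds for $s_2$. ∎

### A binary tail

For powers of two $t$, define
$$F_1=K,\qquad F_{2t}=A_tB_tF_t .$$
Say that $G$ *ends in* $F_t$ if it consists of any number of jobs $A_s,B_s$ followed by $F_t$. Such a list also ends in $F_{t'}$ for every smaller power of two $t'$.

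**Lemma 4.** *The following statements hold, and so do their mirror images with the machines exchanged.*

* **(a)** *If $x\le y<x+t$, then $F_t:(x,y)\to(y,y+1)$. If $y\ge x+t$, then $F_t:(x,y)\to(x+t,y)$.*
* **(b)** *If $G$ ends in $F_t$, then $T_1^G(x,y)\ge\min(y,x+t)$.*
* **(c)** *If $G$ ends in $F_{2t}$ and $t\le y-x\le2t$, then $G:(x,y)\to(x+t,y)$.*

*Proof.* (a) Let each job take machine 1 if this keeps the load there at most $y$, and machine 2 otherwise. The nonzero times on machine 1 are $t/2,t/4,\dots,1$ for the $B$-jobs and 1 for $K$, with total $t$. If $y-x\ge t$, all jobs fit. Otherwise the $B$-jobs fill the gap $y-x$ exactly, by binary expansion, and $K$ takes machine 2.

A job on machine 1 pays at most $y$, so it is content. A job on machine 2 pays $y+1$, and its deviation would bring machine 1 to at least $y+1$.

(b) For $G=F_t$ this follows from (a) if $x\le y$, and is trivial if $x>y$. The bound is nondecreasing in $x$ and $y$. So Lemma 3, applied to the set of states that are coordinatewise at least $(x,y)$, extends it to $G$.

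(c) Let all jobs before $F_t$ stay, and then apply (a) to reach $(x+t,y)$. The staying $A$-jobs pay $x+t\le y$, so they are content. The staying $B$-jobs pay $y$.

If the job $B_t$ of $F_{2t}$ deviates, the state is $(x+t,y)$ and the remaining list ends in $F_t$. If an earlier $B$-job deviates, the remaining list ends in $F_{2t}$. In both cases (b) gives a threat of at least $\min(y,x+2t)=y$.

The order within a pair $A_tB_t$ played no role, so the mirror images hold too. ∎

### Doubling the threat with twenty jobs

**Lemma 5.** *Let $g$ be a power of two, let $G$ end in $F_{4g}$, and suppose that $T_1^G\ge2g$ on $(g\mathbb N)^2$. Then $G'=(A_gB_g^5A_g^4)^2\,G$ satisfies $T_1^{G'}\ge4g$ on $(g\mathbb N)^2$.*

*Proof.* Measure loads in units of $g$, and write $A,B$ for $A_g,B_g$. In these units let $Q(a,b)=\{(x,y)\in\mathbb N^2: x\ge a,\ y\ge b\}$. We claim that for $a\in\{1,2\}$, $b\in\{0,1,2\}$ and every $H$ ending in $F_{4g}$,
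$$T_1^H\ge4\text{ on }Q(a,b)\quad\Longrightarrow\quad T_2^{BA^4H}\ge4\text{ on }Q(a-1,b).\tag{$*$}$$

First consider $A^4H$ started at $(x,y)\in Q(a,b)$ with $x,y\le3$. Let the first $4-y$ copies of $A$ jump, reaching $(x,4)$. By Lemma 4(c), with $t=2g,\ g,\ g$ respectively, the remaining list has the outcomes
$$(1,4)\to(3,4),\qquad(2,4)\to(3,4),\qquad(3,4)\to(4,4).$$
Each of the $4-y$ jumping jobs pays 4. If one deviates, the state is still in $Q(a,b)$, where the remaining list has $T_1\ge4$ by Lemma 3. So these jobs are content.

Hence $T_2^{A^4H}\ge4$ at these states. The same bound is trivial if $y\ge4$, and follows from the mirror image of Lemma 4(b) if $x\ge4$. Thus
$$T_2^{A^4H}\ge4\text{ on }Q(a,b),\qquad\text{and}\qquad A^4H:(a,y)\to(3,4)\text{ for }b\le y\le3 .$$

Now prepend $B$. Lemma 3 preserves $T_2\ge4$ on $Q(a,b)$, so only the states $(a-1,y)$ with $b\le y\le3$ remain. There, let $B$ jump and continue to $(3,4)$. It pays 3, and it is content because
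$$T_2^{A^4H}(a-1,y)=T_2^{A^4H}(a,y+1)-1\ge3 .$$
This proves $(*)$.

Adding 2 to both loads in the hypothesis of the lemma gives $T_1^G\ge4$ on $Q(2,2)$. Apply $(*)$ and its mirror image alternately, twice each. We obtain in turn
$$T_2\ge4\text{ on }Q(1,2),\quad T_1\ge4\text{ on }Q(1,1),\quad T_2\ge4\text{ on }Q(0,1),\quad T_1\ge4\text{ on }Q(0,0).$$
The jobs prepended are $(AB^4\,BA^4)^2$, as required. ∎

### Proof of Theorem 2

Let $N=2^L$ and $F=F_N$. We first show that $T_1^{A_1B_1F}\ge2$ on $\mathbb N^2$.

* **For $F$**, we have $T_1\ge2$ outside $\{(0,0),(0,1)\}$. This is trivial for $x\ge2$ and follows from Lemma 4(b) for $y\ge2$. At $(1,0)$ and $(1,1)$, the mirror image of Lemma 4(a) gives the outcome $(2,1)$.
* **For $B_1F$**, Lemma 3 preserves this bound. At $(0,1)$, let $B_1$ jump and continue to $(2,1)$. It is content because $F:(0,1)\to(1,2)$. So $T_1\ge2$ outside $\{(0,0)\}$.
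* **For $A_1B_1F$**, Lemma 3 again preserves the bound. At $(0,0)$, let $A_1$ jump and continue to $(2,1)$. It pays 1, and it is content because $T_1^{B_1F}(0,0)=T_1^{B_1F}(1,1)-1\ge1$.

Now apply Lemma 5 for $g=1,2,\dots,N/4$, that is, $L-1$ times. The resulting list $G$ has $T_1^G(0,0)\ge N$. It has $(2L+1)+2+20(L-1)=22L-17$ jobs, and its optimal makespan is 1. This proves the lower bound.

The upper bound $2^n$ is known [1]. We recall the standard induction, which works for any tie-breaking. Let $p$ be the optimal makespan, so that every job takes time at most $p$ on some machine. We claim that in equilibrium $n$ jobs raise the maximum load $M$ by at most $(2^n-1)p$. This is trivial for $n=0$.

By induction, the first job would pay at most $M+2^{n-1}p$ on its faster machine. So the maximum load after its actual move is at most $M+2^{n-1}p$. The other jobs add at most $(2^{n-1}-1)p$, which proves the claim. Since $\mathrm{SPoA}$ is nondecreasing, $\mathrm{SPoA}(n)=2^{\Theta(n)}$. ∎

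**Where the upper-bound proof in [2] fails.** Its key lemma rests on the following claim. If machine 1 starts at least as loaded as machine 2, then machine 2 finishes at most $\sum_j\min(a_j,b_j)$ above machine 1, where the sum is over the jobs $[a_j,b_j]$ still to play.

For the list $G$ above, $A_NG:(0,0)\to(N/2,N)$. Indeed, let $A_N$ jump and apply Lemma 4(c) with $t=N/2$; the job is content because $T_1^G(0,0)\ge N$. The sum of the minima is 1, so the claim fails for every $N\ge4$.

## Appendix: the explicit constants of [2]

We show directly that $\mathrm{SPoA}(3k-1)\ge k+2$ for all $k\ge2$. Only $k=2,3,4$ are not already covered by Theorem 1. We use the jobs of [2], with the machines exchanged and the order changed:
$$A_{k+1}A_k\cdots A_3\,H,\qquad H=B_k^2B_{k-1}^2\cdots B_2^2\,Z,\qquad Z=[1,1]\,[1,2].$$
There are $3k-1$ jobs, and the optimal makespan is 1.

The two-job list $Z$ has the outcomes
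$$(0,1)\to(1,2)\text{ and }(2,1),\qquad(0,0)\to(1,2),\qquad(2,0)\to(2,3)\text{ and }(3,1).$$
From $(0,1)$, the second job always takes machine 1 and the first is indifferent. From $(0,0)$ let the first job take machine 1, and from $(2,0)$ let it take machine 2. The second job is then indifferent, and the first is content in the listed outcomes.

**Claim 1.** *$H:(0,0)\to(3,1)$.*

Among the $B$-jobs, let only the first $B_2$ jump. The others pay 1 and are content. If the first $B_2$ deviates, let the second jump and continue to $(2,3)$, so that the deviator still pays 3. The second $B_2$ is content in that play because $Z:(0,0)\to(1,2)$.

**Claim 2.** *$H:(0,y)\to(y+1,y)$ for $3\le y\le k+1$.*

Among the $B$-jobs, let only the first $B_{y-1}$ jump, and use $Z:(y-1,y)\to(y+1,y)$. If it deviates, let only the second $B_{y-1}$ jump, and use $Z:(y-1,y)\to(y,y+1)$. The deviator still pays $y+1$. The second copy pays $y$ in that play and is content.

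The $B$-jobs before the pair pay $y$ and have size at least $y$. In both plays, a $B$-job after the one that jumped pays at most $y+1$, and its deviation would bring machine 1 to at least $y+1$. So all jobs are content.

Finally, we show by induction on $y=2,\dots,k+1$ that $A_y\cdots A_3H$ has an equilibrium from $(0,0)$ with load $y+1$ on machine 1. For $y=2$ the list is $H$, and this is Claim 1. For $y\ge3$, let $A_y$ jump, let the other $A$-jobs stay, and apply Claim 2. The job $A_y$ pays $y$ and is content by induction. The other $A$-jobs pay $y+1$ and would pay at least $y+3$ after deviating. Taking $y=k+1$ gives makespan at least $k+2$. ∎
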